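\documentclass{amsart}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{main}{THEOREM}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\xb}{\bar{x}}
\newcommand{\gab}{\bar{\gamma}}
\newcommand{\lab}{\bar{\lambda}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\te}{\theta}

\begin{document}
\title[Vanishing viscosity by the maximum principle]
{Vanishing viscosity limits for space-time periodic Hamilton-Jacobi
equations by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

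\begin{abstract}
We give a short proof of the theorem of Guerra and S\'anchez-Morgado
\cite{GS} on vanishing viscosity limits when the Aubry set consists of
finitely many hyperbolic periodic orbits. Near each orbit we test the
viscous equation against affine combinations of the forward and backward
Peierls barriers. No probability is used.
\end{abstract}
\maketitle

\section{Introduction}
Let $\T^d=\R^d/\Z^d$ and let $H:\T^d\times\R^d\times\R\to\R$ be a
Hamiltonian of class $C^k$, $k\ge3$, with the following properties.
\begin{description}
\item[Convexity] $H_{pp}>0$ at every point.
\item[Superlinearity] $H(x,p,t)/|p|\to\infty$ as $|p|\to\infty$,
uniformly in $(x,t)$.
\item[Periodicity] $H$ has period $1$ in $t$.
\item[Completeness] The solutions of Hamilton's equations exist for all
time.
\item[Growth] For some $K>0$, whenever $|p|\ge K$,
\begin{equation}\label{growth}
|H_x|\le K\bigl(H_p\cdot p-H+\inf_{(x,t)}H(x,0,t)\bigr).
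\end{equation}
\end{description}
We are concerned with solutions on $\T^{d+1}=\T^d\times\mS^1$ of
\begin{equation}\label{HJT}
u_t+H(x,Du,t)=c
\end{equation}
and, for $\ep>0$, of
\begin{equation}\label{HJB}
\phi_t+\ep\Delta\phi+H(x,D\phi,t)=c(\ep),
\end{equation}
where $D$ and $\Delta$ act on $x$. Each equation is solvable for exactly
one value of its right hand side (\cite{CIS}, \cite{BS}), and $c$,
$c(\ep)$ denote these values. Equation \eqref{HJB} has a classical
solution $\phi_\ep$, unique up to a constant. Equation \eqref{HJT} may
have many weak solutions, and one asks which of them are limits of
$\phi_\ep$.

Following earlier work (\cite{JKM}, \cite{Be}, \cite{AIPS}), Guerra and
S\'anchez-Morgado \cite{GS} treated the case where the Aubry set consists
of finitely many hyperbolic periodic orbits. They showed that a limit is
determined by its values on the orbits along which the Laplacian of the
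Peierls barrier has the least mean. When there are several such orbits,
the whole family need not converge \cite{LTY}. The proof in \cite{GS}
rests on stochastic control and on the exit time estimates of Freidlin
and Wentzell. It also requires a smooth strict critical subsolution,
uniform semiconvexity of $\phi_\ep$, local convergence of $D\phi_\ep$,
and a reduction to regular Lagrangians.

We prove the same theorem without any of these steps. Near an orbit, the
two Peierls barriers give classical solutions $u_+\le u_-$ of \eqref{HJT}
that agree only on the orbit. By convexity, $(1-\te)u_++\te u_-$ is a
supersolution for $\te<0$ and a subsolution for $0<\te<1$. Comparing
$\phi_\ep$ with these functions at an extremum point bounds
$(c(\ep)-c)/\ep$ from both sides, and the theorem follows. This is done
in section \ref{sec:selection}. Sections \ref{sec:local} and
\ref{sec:bounds} prove the smoothness of the barriers and the compactness
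that the argument needs.

The closest earlier argument that we know is due to Mitake, Ni and Tran
\cite[\S2.2]{MNT}. For a discounted stationary problem with
$H=|p|^2-V(x)$, they test near a minimum of $V$ against multiples of the
limit solution, with a factor on either side of $1$. For such
Hamiltonians $u_-=-u_+$, so our test functions reduce to theirs. The
second barrier is what allows a general $H$. To average along the orbit
we use the perturbed test function method of Evans \cite{E}. The idea of
deducing smoothness from the stable manifold theorem is taken from
\cite{B1} and \cite{GS}, and the gradient bound is a shortened form of
the Bernstein argument in \cite{BS} and \cite{GS}.

\section{Preliminaries and statement of main result}
\label{sec:preliminar}
Let $L(x,v,t)=\max_p\,(p\cdot v-H(x,p,t))$. For an absolutely continuous
curve $\ga:[a,b]\to\T^d$ write $\gab(t)=(\ga(t),[t])$, where $[t]$ is the
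class of $t$ in $\mS^1$, and
\[A(\ga)=\int_a^b\bigl(L(\ga,\dot\ga,t)+c\bigr)\,dt.\]
The {\em Peierls barrier} between $z,w\in\T^{d+1}$ is
\[h(z,w)=\lim_{T\to\infty}
\inf\{A(\ga):\gab(a)=z,\ \gab(b)=w,\ b-a\ge T\}.\]
A function $u:\T^{d+1}\to\R$ is {\em dominated} if
$u(\gab(b))-u(\gab(a))\le A(\ga)$ for every curve. In that case
\begin{equation}\label{dom}
u(z)\ge u(w)-h(z,w)\qquad\text{for all }z,w.
\end{equation}
A curve {\em calibrates} $u$ if the domination inequality is an equality
on every compact subinterval of its domain. A dominated function belongs
to $\cS^+$ (resp.\ $\cS^-$) if for every $(x,t)$ it is calibrated by a
curve $\ga$ on $[t,\infty)$ (resp.\ $(-\infty,t]$) with $\ga(t)=x$. The
elements of $\cS^+$ and $\cS^-$ are the forward and backward {\em weak
KAM solutions}. The {\em Aubry set}
$\cA^*\subset\T^d\times\R^d\times\mS^1$ is, in one of its equivalent
definitions, the union of the Hamiltonian orbits whose projections
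calibrate every weak KAM solution on $\R$.

We use the following basic facts, which hold for every Hamiltonian with
the first four properties above. See \cite{CIS}, and also \cite{B2},
\cite{BR}, \cite{Ch}, where $H$ is only $C^2$.
\begin{enumerate}
\item[(P1)] $h$ is finite and Lipschitz, satisfies the triangle
inequality, and $h(z,z)\ge0$. For each $w$, $h(w,\cdot)\in\cS^-$ and
$-h(\cdot,w)\in\cS^+$.
\item[(P2)] Weak KAM solutions are Lipschitz and satisfy \eqref{HJT}
wherever they are differentiable. If a Lipschitz function $u$ on
$\T^{d+1}$ is a viscosity solution of $-u_t-H(x,Du,t)=-c'$, then $c'=c$
and $u\in\cS^+$.
\item[(P3)] $\cA^*$ projects bijectively onto
$\cA=\{z\in\T^{d+1}:h(z,z)=0\}$.
\item[(P4)] If $u\in\cS^+$, then $u(z)=\max_{w\in\cA}\,(u(w)-h(z,w))$.
\end{enumerate}

We also need a first variation inequality. Let $\zeta$ calibrate a
dominated function $u$ on an interval of length $1$. Then $\zeta$ is a
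minimizer, so it solves the Euler-Lagrange equation and its speed has a
bound that depends only on $H$ \cite{M}. Let $q=L_v(\zeta,\dot\zeta,t)$
be its momentum and let $s$ be an endpoint of the interval. Apply
domination to the curve $\zeta(t)+(1-|t-s|)y$, $|y|\le1$, and expand its
action by Taylor's formula. With $C_0$ depending only on $H$, this gives
\begin{equation}\label{var}
u(\zeta(s)+y,s)-u(\zeta(s),s)-q(s)\cdot y\
\begin{cases}
\ge-C_0|y|^2&\text{if $s$ is the left endpoint},\\
\le C_0|y|^2&\text{if $s$ is the right endpoint}.
\end{cases}
\end{equation}

From now on {\em $\cA^*$ is assumed to consist of hyperbolic periodic
orbits} $\Ga_i^*(t)=(\ga_i(t),p_i(t),[t])$, $1\le i\le m$. Their periods
$N_i$ are integers. Put $\xb_i=\gab_i(0)$ and $h_i=h(\cdot,\xb_i)$. The
definition of $\cA^*$ gives at once:
\begin{enumerate}
\item[(P5)] The difference of two weak KAM solutions is constant on each
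$\gab_i$.
\end{enumerate}
Applying this to $u-h(z,\cdot)$ turns (P4) into
\begin{equation}\label{rep}
u=\max_{1\le i\le m}\,\bigl(u(\xb_i)-h_i\bigr)\qquad\text{for }u\in\cS^+.
\end{equation}
By Proposition \ref{local} below, $h_i$ is $C^k$ near $\gab_i$, so we may
set
\[\lam_i=\frac1{N_i}\int_0^{N_i}\Delta h_i(\gab_i(t))\,dt,\qquad
\lab=\min_{1\le i\le m}\lam_i.\]

\begin{main}[Guerra and S\'anchez-Morgado \cite{GS}]
If $\ep_n\to0$ and $\phi_{\ep_n}\to\phi_0$, then
\[\phi_0=\max\{\phi_0(\xb_i)-h_i:\lam_i=\lab\}.\]
If $I$ is the only index with $\lam_I=\lab$ and we normalize by
$\phi_\ep(\xb_I)=0$, then $\phi_\ep\to-h_I$ uniformly as $\ep\to0$.
\end{main}

\section{Local classical solutions}\label{sec:local}
Fix $i$, write $\ga,p,N$ for $\ga_i,p_i,N_i$, and put
\[u_+=-h(\cdot,\xb_i)=-h_i,\qquad u_-=h(\xb_i,\cdot),\qquad g=u_--u_+.\]
We lift these functions to the finite cover $\T^d\times\R/N\Z$ and work
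in the compact tube
\[U=\{(\ga(t)+y,t):|y|\le r,\ t\in\R/N\Z\},\qquad 0<r\le1/4,\]
whose {\em axis} is the curve $y=0$. By (P3) the lift of $\cA$ is a
finite union of disjoint closed curves, so for small $r$ it meets $U$
only in the axis. The triangle inequality gives $g(z)\ge h(z,z)\ge0$, and
$g(\xb_i)=0$. Thus, by (P3) and (P5),
\begin{equation}\label{gap}
g=0\ \text{ on the axis},\qquad g>0\ \text{ on the rest of }U.
\end{equation}

\begin{proposition}\label{local}
Near $\gab_i$, the functions $u_+$ and $u_-$ are $C^k$ solutions of
\eqref{HJT}.
\end{proposition}
\begin{proof}
The curve $\ga$ calibrates both functions, and $u_+\le u_-$ with equality
on the axis. The first case of \eqref{var} for $u_+$ and the second for
$u_-$ therefore give
\begin{equation}\label{pinch}
|u_\pm(\ga(s)+y,s)-u_\pm(\ga(s),s)-p(s)\cdot y|\le C_0|y|^2,
\qquad |y|\le1.
\end{equation}

The points $(x,t)\in U$ with $g(x,t)<\min_{\partial U}g$ form a
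neighborhood of the axis. Take such a point and a curve
$\zeta:[t,\infty)\to\T^d$ with $\zeta(t)=x$ that calibrates $u_+$. Let
$q$ be its momentum and $\xi=\zeta-\ga$. Since $u_-$ is dominated,
$g(\zeta(s),s)$ is nonincreasing, so $|\xi(s)|<r$ for all $s\ge t$. By
\eqref{var} and \eqref{pinch}, at each time $s\ge t$ and for $|y|\le r$,
\[q\cdot y-C_0|y|^2\le u_+(\zeta+y,s)-u_+(\zeta,s)
\le p\cdot y+C_0|\xi+y|^2+C_0|\xi|^2.\]
Taking $y$ in the direction of $q-p$ and letting $|y|\downarrow|\xi|$, we
get
\begin{equation}\label{cone}
|q(s)-p(s)|\le6C_0|\xi(s)|,\qquad s\ge t.
\end{equation}

The linearized return map of $\Ga_i^*$ is hyperbolic and symplectic, so
it has $d$ contracting directions. The stable manifold theorem \cite{KH}
provides $\de>0$ and an embedded $C^{k-1}$ submanifold
$W\subset\T^d\times\R^d\times\R/N\Z$ of dimension $d+1$, containing every
point whose forward orbit stays within $\de$ of the orbit
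$(\ga(s),p(s),s)$. We choose $r$ with $(1+6C_0)r<\de$. Then
$(x,q(t),t)\in W$ by \eqref{cone}.

Apply this to $x=\ga(t)+\rho e$, where $e\in\R^d$ and $\rho\downarrow0$.
By \eqref{cone} the quotient $(q(t)-p(t))/\rho$ has a cluster point
$\eta$, so $(e,\eta,0)$ is tangent to $W$ at $(\ga(t),p(t),t)$. The
vector $(\dot\ga(t),\dot p(t),1)$ is tangent too. Hence the differential
of the projection of $W$ to the variables $(x,t)$ is onto at that point,
and so invertible.

Near any point of the periodic orbit, $W$ is therefore the graph of a
$C^{k-1}$ map $P(x,t)$. By \eqref{cone}, $q(t)=P(x,t)$ for $(x,t)$ near
the corresponding point of the axis. Where $u_+$ is differentiable,
\eqref{var} and (P2) now give
\[Du_+=P,\qquad \partial_tu_+=c-H(x,P,t).\]
A Lipschitz function whose differential agrees almost everywhere with a
$C^{k-1}$ map is $C^k$. This proves the claim for $u_+$.

For $u_-$, use curves that calibrate it on $(-\infty,t]$. Along these $g$
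does not increase as time runs backward. The second case of \eqref{var}
gives \eqref{cone} for $s\le t$, and the unstable manifold takes the
place of $W$.
\end{proof}

\section{Uniform bounds and compactness}\label{sec:bounds}
\begin{lemma}\label{lip}
There is $C$, independent of $\ep$, such that $\phi_\ep$ is within
uniform distance $C\ep$ of a $C$-Lipschitz function on $\T^{d+1}$. If
$\ep_n\to0$ and $\phi_{\ep_n}\to\phi_0$ pointwise, then the convergence
is uniform and $\phi_0\in\cS^+$.
\end{lemma}
\begin{proof}
Let $\phi=\phi_\ep-\max\phi_\ep$, and let $\alpha$ and $\beta$ be the
minimum and maximum of $H(x,0,t)$. Evaluating \eqref{HJB} at the extrema
of $\phi$ gives $\alpha\le c(\ep)\le\beta$.

Put $E=H_p\cdot p-H+\alpha$. Since
$\frac d{ds}E(x,sp,t)=sH_{pp}(x,sp,t)p\cdot p$, the function $E$
increases strictly along rays, and \eqref{growth} shows that $E>0$ for
$|p|>K$. For a unit vector $e$, let
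\[w=e\cdot D\phi+2K\phi,\qquad
\cL=\partial_t+\ep\Delta+H_p(x,D\phi,t)\cdot D.\]
Parabolic regularity allows us to differentiate \eqref{HJB} in $x$.
Wherever $|D\phi|>K$ we obtain, with $p=D\phi$,
\[\cL w=-e\cdot H_x+2K\bigl(H_p\cdot p-H+c(\ep)\bigr)\ge KE>0.\]
At a maximum point of $w$ we have $\cL w\le0$, hence $|D\phi|\le K$ and
$w\le K$. As $e$ is arbitrary,
\begin{equation}\label{grad}
|D\phi|\le K(1-2\phi)\qquad\text{on }\T^{d+1}.
\end{equation}

Thus $\log(1-2\phi)$ is $2K$-Lipschitz in $x$. At a time $t_0$ when
$\phi$ attains its maximum $0$, this gives
$1-2\phi(\cdot,t_0)\le\exp(K\sqrt d)$. At a minimum point of
$\phi(\cdot,t)$, equation \eqref{HJB} gives $\phi_t\le\beta-\alpha$. So
$\ell(t)=\min_x\phi(x,t)$ has upper right derivative at most
$\beta-\alpha$, and $\ell(t)\ge\ell(t_0)-(\beta-\alpha)$ on
$[t_0-1,t_0]$. By periodicity $\phi$ is bounded independently of $\ep$.
By \eqref{grad} and \eqref{HJB}, so are $D\phi$ and
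$\phi_t+\ep\Delta\phi$.

Let $\tilde\phi$ be the convolution of $\phi$ in $x$ with a standard
mollifier of radius $\ep$. The bound on $D\phi$ yields uniform bounds on
$(\tilde\phi-\phi)/\ep$, $D\tilde\phi$ and $\ep\Delta\tilde\phi$. Since
$\tilde\phi_t+\ep\Delta\tilde\phi$ is uniformly bounded, so is
$\tilde\phi_t$. This proves the first assertion.

It follows that a pointwise limit $\phi_0$ is a uniform limit and is
Lipschitz. By stability of viscosity solutions \cite{CEL}, it solves
$-u_t-H(x,Du,t)=-c'$, where $c'$ is any cluster point of $c(\ep_n)$.
Hence $\phi_0\in\cS^+$ by (P2).
\end{proof}

\section{Selection of the orbits}\label{sec:selection}
Let $\ep_n\to0$ and $\phi_{\ep_n}\to\phi_0$. By Lemma \ref{lip} the
convergence is uniform and $\phi_0\in\cS^+$. Put
\[\kappa_n=\frac{c(\ep_n)-c}{\ep_n}.\]

\begin{lemma}\label{test}
Let $1\le i\le m$.
\begin{enumerate}
\item[(a)] $\liminf\kappa_n\ge-\lam_i$.
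\item[(b)] If $\phi_0+h_i$ is constant near $\gab_i$, then
$\limsup\kappa_n\le-\lam_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the notation of section \ref{sec:local}, with $r$ so small that
$u_\pm$ are classical solutions on $U$. Let
\[\psi=(1-\te)u_++\te u_-=-h_i+\te g.\]
At each point of $U$, $\psi_t+H(x,D\psi,t)$ is a convex function of $\te$
that equals $c$ at $\te=0$ and at $\te=1$. Hence
\begin{equation}\label{sign}
\psi_t+H(x,D\psi,t)\
\begin{cases}
\ge c&\text{if }\te<0,\\
\le c&\text{if }0<\te<1.
\end{cases}
\end{equation}
Let $\mu_\te$ be the mean of $\Delta\psi(\ga(t),t)$ over $[0,N]$, so that
$\mu_\te\to-\lam_i$ as $\te\to0$. The function
\[a(t)=\int_0^t\bigl(\mu_\te-\Delta\psi(\ga(s),s)\bigr)\,ds\]
has period $N$, and $a'+\Delta\psi=\mu_\te$ on the axis.

(a) Fix $\te<0$. By \eqref{dom} and (P5),
$\phi_0+h_i\ge\phi_0(\xb_i)$ with equality on the axis. By \eqref{gap},
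the function $\phi_0-\psi=\phi_0+h_i+|\te|g$ attains its minimum over $U$
exactly on the axis. Let $z_n$ be a minimum point of
$\phi_{\ep_n}-\psi-\ep_na$ over $U$. By uniform convergence $z_n$
approaches the axis, so it is an interior point for large $n$. At $z_n$
we then have
\[\partial_t\phi_{\ep_n}=\psi_t+\ep_na',\qquad D\phi_{\ep_n}=D\psi,
\qquad\Delta\phi_{\ep_n}\ge\Delta\psi.\]
Substituting in \eqref{HJB} and using \eqref{sign},
\begin{equation}\label{key}
\kappa_n\ge(a'+\Delta\psi)(z_n).
\end{equation}
The right hand side tends to $\mu_\te$, so $\liminf\kappa_n\ge\mu_\te$.
Let $\te\uparrow0$.

(b) Decrease $r$ so that $\phi_0+h_i$ is constant on $U$, and fix
$0<\te<1$. Now $\phi_0-\psi=\phi_0(\xb_i)-\te g$ attains its maximum over
$U$ exactly on the axis. Take for $z_n$ a maximum point of
$\phi_{\ep_n}-\psi-\ep_na$. The inequality between the Laplacians and the
one from \eqref{sign} are both reversed, and hence so is \eqref{key}.
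Thus $\limsup\kappa_n\le\mu_\te$. Let $\te\downarrow0$.
\end{proof}

\begin{proof}[Proof of THEOREM]
Put $v_i=\phi_0(\xb_i)-h_i\in\cS^+$. By \eqref{rep} we can choose a set
of indices $B$, minimal for inclusion, such that
$\phi_0=\max_{i\in B}v_i$.

Let $i\in B$. If another index $j\in B$ had $v_j(\xb_i)\ge v_i(\xb_i)$,
then \eqref{dom} would give
\[v_j\ge v_j(\xb_i)-h_i\ge v_i\]
everywhere, and $i$ could be removed from $B$. So $v_j<v_i$ at $\xb_i$,
and by (P5) on all of $\gab_i$. Therefore $\phi_0=v_i$ near $\gab_i$.
Part (a) of Lemma \ref{test}, for an index realizing $\lab$, and part
(b), for $i$, give
\begin{equation}\label{squeeze}
-\lab\le\liminf\kappa_n\le\limsup\kappa_n\le-\lam_i.
\end{equation}
Hence $\lam_i=\lab$ for every $i\in B$, and
\[\phi_0=\max_{i\in B}v_i\le\max_{\lam_i=\lab}v_i\le\phi_0.\]

Suppose now that $I$ is the only index with $\lam_I=\lab$ and that
$\phi_\ep(\xb_I)=0$. By Lemma \ref{lip} and the Arzel\`a-Ascoli theorem,
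every sequence $\ep_n\to0$ has a subsequence along which $\phi_{\ep_n}$
converges uniformly. By the first part the limit is $-h_I$. So the whole
family converges uniformly to $-h_I$.
\end{proof}

\begin{remark}
The same compactness and \eqref{squeeze} give the expansion
$c(\ep)=c-\lab\ep+o(\ep)$, also contained in \cite{GS}, whatever the
number of orbits realizing $\lab$.
\end{remark}

\end{document}
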